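\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\lin{\mathop{\rm lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Normal Rulings, Lagrangian Disks \\ and the Complexity of Fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that it is NP-hard to decide whether a Legendrian knot in standard
contact $\R^3$ bounds a Lagrangian disk. It follows that Stein fillability of
contact $3$-manifolds is NP-hard. We also prove that the existence of a normal
ruling, of an augmentation, or of a generating family is NP-complete. Hence it
is NP-hard to compute the degree of the HOMFLY or Kauffman polynomial in the
framing variable. The proofs follow the triangular complexes that an
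augmentation places on the vertical slices of a front.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns Legendrian knots in $(\R^3,\ker(dz-y\,dx))$ and the cost of
answering basic questions about them. One such question is whether a given knot
bounds a Lagrangian disk. The usual first test is to look for an augmentation
of the Chekanov--Eliashberg DGA \cite{Ch}, since every exact Lagrangian filling
produces one. Augmentations exist precisely when normal rulings do, and rulings
can be found by trying all subsets of the crossings of a front. It is natural
to ask whether there is an efficient test for rulings, for Lagrangian disks, or
for the related property of Stein fillability of a contact $3$-manifold. To our
knowledge, no complexity lower bound was known for any of these problems. We
show that all of them are NP-hard.

Our main result is

\bigskip
\noindent{\bf Corollary \ref{cor:slice}} {\it It is NP-hard to decide whether a
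Legendrian knot, given by a front, bounds a Lagrangian disk.}
\bigskip

Together with work of Conway, Etnyre and Tosun \cite{CET}, its proof gives

\bigskip
\noindent{\bf Theorem \ref{thm:stein}} {\it It is NP-hard to decide whether a
closed contact $3$-manifold, given by a contact surgery diagram, is Stein
fillable. The same holds for exact fillability.}
\bigskip

A second construction determines the complexity of the first test itself.

\bigskip
\noindent{\bf Corollary \ref{cor:np}} {\it The existence of a $\rho$-graded
normal ruling, of a $\rho$-graded augmentation, and of a linear at infinity
generating family are NP-complete problems for Legendrian knots. It is NP-hard
to compute the $a$-degree of the HOMFLY or Kauffman polynomial of a knot.}
\bigskip

The method comes from Fuchs and Rutherford \cite{FR}. They regard an
augmentation as a sequence of triangular complexes, one for each vertical slice
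of the front, in analogy with the fiberwise Morse complexes of a generating
family. The Barannikov normal forms \cite{B} of these complexes make up a
normal ruling, and linearized homology is assembled from tensor products of the
complexes with their duals. We use both facts. A group of consecutive strands
carries a subquotient complex, and we store one bit in whether that complex is
acyclic. The normal form shows that the bit survives when the group is led
around the diagram. The tensor product description shows that a clasp between
two groups creates linearized homology exactly when neither is acyclic.

The closest earlier hardness results belong to smooth topology. Jaeger,
Vertigan and Welsh \cite{JVW} proved that evaluating the Jones polynomial, and
so the HOMFLY and Kauffman polynomials, is $\#$P-hard. This does not bear on
their degrees. Agol, Hass and Thurston \cite{AHT} proved that knot genus in
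arbitrary $3$-manifolds is NP-complete, and Section 4 is in the spirit of their
encoding of a formula by a branched surface. De Mesmay, Rieck, Sedgwick and
Tancer \cite{MRST} proved that the four-ball Euler characteristic of links is
NP-hard. On the contact side, Manolescu and Rozenblyum \cite{MR} proved
undecidability results for abstract semifree DGAs, and Breen, Christian and Wu
\cite{BCW} used rulings to show that certain fronts of the unknot are hard to
simplify. We also borrow ideas from the theory of satellites
\cite{NR,GSY,CHL}; these are credited where they appear.

\paragraph{Question.} Are the knots of Theorem \ref{thm:slice} smoothly slice
when they bound no Lagrangian disk? If they never are, smooth sliceness is
NP-hard. We do not settle this. Nor do we give any upper bound for the
complexity of finding Lagrangian disks or Stein fillings.

\paragraph{Overview of the rest of the paper:} Section 2 fixes notation and
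states the results that we quote. Section 3 studies how groups of strands
behave in a normal ruling. In Section 4 we reduce the exact cover problem to
the existence of a ruling. In Section 5 we reduce hypergraph coloring to the
existence of a Lagrangian disk; this is independent of Section 4. Section 6
passes from knots to contact manifolds.

\section{Survey of known results}

\subsection{Fronts and their copies}

We write a front as a word, read from left to right. The strands in a vertical
slice are numbered from the top. The letter $\s_k$ is a crossing of strands $k$
and $k+1$. The letters $l_k$ and $r_k$ are a left and a right cusp whose
branches are strands $k$ and $k+1$. The size of a front is the length of its
word. The Reidemeister moves are
\[
\begin{array}{ll}
{\rm (I)} & l_k\s_{k+1}r_k=l_{k+1}\s_kr_{k+1}=\mbox{the empty word},\\
{\rm (II)} & l_{k+1}\s_k\s_{k+1}=l_k,\quad l_k\s_{k+1}\s_k=l_{k+1},
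\quad\mbox{and their mirror images},\\
{\rm (III)} & \s_k\s_{k+1}\s_k=\s_{k+1}\s_k\s_{k+1}.
\end{array}
\]
An {\sl eye} is a front $l_1r_1$ of the standard unknot, and the
{\sl standard unlink} is a split union of eyes. A {\sl zigzag} on a strand is
$l_2r_1$ or $l_1r_2$.

A {\sl Maslov potential} $\mu$ assigns integers to strands so that the upper
branch of every cusp has value one more than the lower branch. A knot has one
if and only if its rotation number $r$ is zero. The two zigzags change the
potential by $-2$ and $+2$. The {\sl degree} of a crossing is the potential of
the descending strand minus that of the ascending strand.

The {\sl $n$-copy} of a component, or of an arc of a front, consists of $n$
small vertical translates of it. In the $2$-copy, a left cusp becomes
$l_1l_3\s_2$ and a right cusp becomes $\s_2r_1r_1$. The {\sl twisted double}
of a component is its $2$-copy with two crossings $\s\s$ inserted between the
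copies. This is a Legendrian satellite. Hence the two crossings can be slid
along the component, and an isotopy of a link induces an isotopy of the link in
which some components are replaced by their twisted doubles (see
\cite[Section 2]{NR}).

\subsection{Normal rulings}

A {\sl normal ruling} divides the strands of each slice into pairs by an
involution $\tau$, subject to these rules. The branches of a cusp are paired,
and all other pairs pass the cusp unchanged. The two strands of a crossing
$\s_k$ are not paired. Either the pairs follow the strands through the
crossing, or the crossing is a {\sl switch}. At a switch, $\tau$ is the same
permutation of positions on both sides, and the intervals from $k$ to $\tau(k)$
and from $k+1$ to $\tau(k+1)$ are disjoint or nested. The ruling is
{\sl $\rho$-graded} if $\rho$ divides the degree of every switch, and
{\sl graded} if it is $0$-graded.

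The definition is symmetric under horizontal and vertical reflection. Rulings
of disjoint sublinks combine to a ruling of their union. The existence of a
$\rho$-graded ruling is invariant under Legendrian isotopy \cite{ChP}.

\begin{theorem}\label{thm:known}
Let $K$ be a Legendrian knot with $r(K)=0$, and let $\rho\ge0$.

{\rm (i) (\cite{F,FI,S})} $K$ has a $\rho$-graded normal ruling if and only if
its DGA has a $\rho$-graded augmentation to $\Z_2$.

{\rm (ii) (\cite{ChP}, \cite[Theorem 2.4]{FR})} $K$ has a graded normal ruling
if and only if it has a linear at infinity generating family.

{\rm (iii) (\cite{R})} The Kauffman and HOMFLY polynomials satisfy
$\deg_aF_K\le-tb(K)-1$ and $\deg_aP_K\le-tb(K)-1$. Equality holds for $F_K$
(resp.\ $P_K$) if and only if $K$ has a $1$-graded (resp.\ $2$-graded) normal
ruling.
\end{theorem}

\subsection{The DGA and the complexes of an augmentation}

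We work over $\Z_2$. The DGA of a front is freely generated by its crossings
and right cusps, the latter in degree $1$ \cite{N}. We use the following
recursive form of the differential. It results from \cite[Proposition 4.1]{FR}
by cancelling each splash generator $x^-_{m;ij}$ against $x^+_{m;ij}$.

Each slice has a strictly upper triangular matrix $D$, indexed by its strands,
with entries in the DGA. The entry $D_{ij}$ has degree $\mu(i)-\mu(j)-1$ and
involves only generators to the left of the slice. At $l_k$ we insert two rows
and columns whose only nonzero entry is $D_{k,k+1}=1$. At a right cusp $z=r_k$
we have $dz=1+D_{k,k+1}$; the change in $D$ there will not be needed. At a
crossing $c$ with descending strand $s$ and ascending strand $t$,
\begin{equation}\label{eq:cross}
dc=D_{st},\qquad D_{sv}\mapsto D_{sv}+cD_{tv},\qquad
D_{ut}\mapsto D_{ut}+D_{us}c,
\end{equation}
for all $u$ above the crossing and all $v$ below it. The new entry $D_{ts}$ is
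zero, and the other entries are unchanged.

For a graded augmentation $\e$, the linearized complex is spanned by the
generators and has differential $d^\e c=\lin(dc)$. Here $\lin$ is linear, fixes
the generators, and satisfies $\lin(xy)=\e(x)\lin(y)+\lin(x)\e(y)$. We write
$H^\e_*(K)$ for its homology. The set of all $H^\e_*(K)$ is a Legendrian
isotopy invariant \cite{Ch}.

\begin{theorem}[{\cite[Proposition 2.5 and Section 4.2]{FR}}]\label{thm:FR}
Let $\e$ be an augmentation. On each slice, $E=\e(D)$ is an acyclic
differential. A triangular change of basis brings it to the form
$e_i\mapsto e_{\tau(i)}$ for $i<\tau(i)$ and $e_i\mapsto0$ otherwise, for a
unique fixed point free involution $\tau$. These involutions form a normal
ruling.
\end{theorem}

\subsection{Lagrangian fillings}

A {\sl pinch} of two adjacent strands inserts $r_kl_k$. Call it
{\sl splitting} if it increases the number of components. We call a link
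{\sl decomposably slice} if isotopies and splitting pinches take it to the
standard unlink. Fillings are embedded, and lie in the symplectization or,
equivalently, in the standard $4$-ball.

\begin{theorem}\label{thm:fill}
Let $K$ be a Legendrian knot.

{\rm (i) (\cite{EHK})} If $K$ is decomposably slice, it bounds a Lagrangian
disk built from births, saddles and isotopies. Such a disk is called
decomposable.

{\rm (ii) (\cite{EHK,E1,DR})} If $K$ bounds a Lagrangian disk, it has a graded
augmentation $\e$ with $H^\e_*(K)$ concentrated in degree $1$.

{\rm (iii) (\cite{Cha1})} An orientable Lagrangian filling of $K$ has genus
$(tb(K)+1)/2$.
\end{theorem}

\section{Bundles of strands in a normal ruling}

\subsection{Closed bundles}

A {\sl bundle} is a set of consecutive strands in a slice, and a {\sl band} is
a bundle of two strands. Given a ruling, a bundle is {\sl closed} if each of
its strands is paired with another of its strands. Crossings within a closed
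bundle leave it closed. In particular, strands that have come from left cusps
among themselves, and have crossed only each other, form a closed bundle. The
same holds for strands about to end in right cusps.

\begin{lemma}\label{lem:acyclic}
Let $\e$ be an augmentation and $P$ a bundle. The submatrix of $E$ indexed by
$P$ is a differential. Its homology $H(P)$ is zero if and only if $P$ is closed
in the ruling of Theorem \ref{thm:FR}.
\end{lemma}

\paragraph{Proof.} The submatrix describes a subquotient of the filtered
complex, and a triangular change of basis induces one on this subquotient. In
the normal form, the strands of $P$ that are paired outside $P$ give a basis of
$H(P)$. \hfill$\Box$

\begin{lemma}\label{lem:cross}
Suppose that a bundle $Q$ crosses an adjacent bundle $P$, each strand of $Q$
crossing each strand of $P$ once. In any normal ruling:

{\rm (i)} no strand of $Q$ is paired with a strand of $P$ just before the
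crossings;

{\rm (ii)} the pairs contained in $P$ are the same before and after the
crossings, and so are the pairs contained in $Q$.
\end{lemma}

\paragraph{Proof.} We may assume that $Q$ starts above $P$. First let $Q$ be a
single strand. Let $[a,b]$ be the positions occupied by $Q\cup P$, and let $m$
be the current position of the moving strand, which runs from $a$ to $b$.

Suppose that at some stage $m<\tau(m)\le b$. The next crossing is $\s_m$, so
$\tau(m)>m+1$. If it is not a switch, then position $m+1$ is paired with
$\tau(m)$ afterwards. If it is a switch, normality gives
$m+1<\tau(m+1)<\tau(m)$. In both cases the moving position is again paired with
a lower position in $[a,b]$. This cannot persist until $m=b$. Rotating the
picture by a half turn excludes $a\le\tau(m)<m$ in the same way. So the moving
position is always paired outside $[a,b]$, which proves (i). At a switch, both
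$m$ and $m+1$ are therefore paired outside $[a,b]$. Hence no crossing alters
the pairs within $P$.

For general $Q$, note that commuting two crossings $\s_i,\s_j$ with
$|i-j|\ge2$ does not affect which involutions can occur together before and
after them. This is clear unless both crossings involve the same two pairs. In
that case the two pairs are nested or interlaced, and the two crossings act on
these two states by the same rule. We may thus let the strands of $Q$ cross $P$
one at a time, or let those of $P$ cross $Q$ one at a time. This proves (ii).

For (i), let the lowest strand $q$ of $Q$ cross first. It is not paired with a
strand of $P$. Suppose that some $u\in Q\setminus q$ is paired with a strand of
$P$. This pair can change only at a switch $\s_m$ with $\tau(m+1)=u$. Normality
then gives $u<\tau(m)<m$. Since $m$ is paired outside $q\cup P$, we get
$\tau(m)\in Q\setminus q$, and after the switch position $m$ belongs to $P$. So
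some pair still joins $Q\setminus q$ to $P$ after $q$ has passed. This is
impossible by induction on the size of $Q$. \hfill$\Box$

\medskip

The next lemma contains the simplest cases of the analysis of rulings of
satellites by Ng and Rutherford \cite{NR}.

\begin{lemma}\label{lem:double}
{\rm (i)} Suppose that a front contains the $2$-copy of a component or of an
arc. In any ruling, the bands of this $2$-copy are all closed or all not
closed.

{\rm (ii)} In any ruling, a bundle leaving the $n$-copy of a zigzag is closed.

{\rm (iii)} Give the upper copy in a $2$-copy the potential $\mu+1$ and the
lower copy the potential $\mu$. Then the $2$-copy has a graded ruling in which
all of its bands are closed.
\end{lemma}

\paragraph{Proof.} (i) At crossings use Lemma \ref{lem:cross}. At a cusp the
four strands form a closed bundle, so one band is closed if and only if the
other is.

(ii) A slice through the middle of the zigzag meets three bundles: the incoming
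one $R_1$, the middle one $R_2$, and the outgoing one $R_3$. Both $R_1\cup R_2$
and $R_2\cup R_3$ are closed. Hence $R_2$ is closed, and so is $R_3$.

(iii) Take as switches the crossings at the doubled cusps. They have degree
$0$, and their intervals are disjoint. \hfill$\Box$

\subsection{Joining components by a ladder}

Let $L$ be a link with a Maslov potential. Suppose that its front begins with a
vertical stack of left cusps, one on each component, whose upper branches have
potentials $p_1>p_2>\cdots$ from top to bottom. Insert $p_k-p_{k+1}-1$ small
eyes between the $k$-th and $(k+1)$-st cusps, with potentials chosen to drop by
one from each cusp of the enlarged stack to the next. Immediately after the
cusps, let each lower branch cross the upper branch of the next cusp. Each new
crossing has degree $0$ and merges two components. The result is a knot $L^\#$
with rotation number zero. We call the added part the {\sl ladder}.

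\begin{lemma}\label{lem:ladder}
If $L$ has a graded normal ruling, so does $L^\#$. If $L$ is decomposably
slice, so is $L^\#$.
\end{lemma}

\paragraph{Proof.} For the first claim, make every crossing of the ladder a
switch. For the second, pinch the top two strands just after the top crossing
of the ladder. Move (I) then removes that crossing, so the pinch is splitting.
Continuing downward, we reach the split union of $L$ and some eyes.
\hfill$\Box$

\section{Construction of a front from an exact cover problem}

Given subsets $S_1,\dots,S_n$ of $\{1,\dots,m\}$, an {\sl exact cover} is a set
$I$ of indices such that each element lies in $S_i$ for exactly one $i\in I$.
Deciding whether there is one is NP-complete \cite{K}.

\begin{theorem}\label{thm:cover}
From $S_1,\dots,S_n$ one can construct in polynomial time the front of a knot
$K$ with $r(K)=0$ such that:

{\rm (i)} if there is an exact cover, then $K$ has a graded normal ruling;

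{\rm (ii)} if there is none, then $K$ has no normal ruling at all.
\end{theorem}

\subsection{The link}

We first build a link $L_0$ with components $B_1,\dots,B_n$ and
$C_1,\dots,C_m$. The $B_i$ begin with nested left cusps $l_1l_2\cdots l_n$ and
end with nested right cusps. Their lower strands have potential $0$ and cross
nothing. Their upper strands start with potential $1$. Between the cusps we
perform the following steps for each element $e$ in turn.

\begin{enumerate}
\item Permute the upper strands by crossings so that those of the $B_i$ with
$e\in S_i$ form a bundle $Q$ at the top.
\item Create a left cusp of $C_e$ directly below $Q$, with potentials $1$ and
$0$. Let its upper branch cross $Q$. Then $Q$ and the lower branch form a
bundle $R$.
\item Pass $R$ through the $|R|$-copy of a strand with two opposite zigzags.
This leaves the potentials unchanged.
\item Reverse the order of $Q$: its top strand crosses all the others, then the
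new top strand crosses those it has not yet crossed, and so on.
\item Let the upper branch of $C_e$ cross $Q$ again, close $C_e$ with a right
cusp, and restore the original order of the upper strands.
\end{enumerate}

Let $L$ be the $2$-copy of $L_0$, with potentials as in Lemma
\ref{lem:double}(iii), and with one change. For each $e$, between steps 3 and
4, the two copies of the lower branch of $C_e$ cross each other twice. The size
of $L$ is polynomial in $m$ and $n$.

\subsection{From a ruling to an exact cover}

Fix any normal ruling of $L$. Let $I$ be the set of $i$ such that the bands of
the $2$-copy of $B_i$ are not closed. This is well defined by Lemma
\ref{lem:double}(i).

Fix $e$ and consider the slice just before step 4. The $2$-copy of $R$ is
closed, by Lemma \ref{lem:double}(ii). The band of $C_e$ in it is not closed,
because its strands have just crossed. No pair joins the bands of two different
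strands of $Q$, by Lemma \ref{lem:cross} applied successively to the crossings
of step 4. So the two strands of the band of $C_e$ are paired with strands
coming from $Q$, and any band of $Q$ that is not closed uses both of them.
Exactly one band of $Q$ is therefore not closed. Thus $I$ is an exact cover.

\subsection{From an exact cover to a ruling}

Let $I$ be an exact cover. For $i\in I$, let $L_i$ be the sublink of $L_0$
consisting of $B_i$ and the $C_e$ with $e\in S_i$. It has the following graded
ruling. For each $e\in S_i$, switch at both crossings of $B_i$ with the upper
branch of $C_e$. These have degree $0$ and nested intervals. Between the two
switches, the upper branch of $C_e$ is paired with the lower strand of $B_i$.
The upper strand of $B_i$ and the lower branch of $C_e$ form the $2$-copy of an
arc, with potentials $1$ and $0$, and we rule it by Lemma
\ref{lem:double}(iii).

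The link $L$ is the disjoint union of the upper copies of the $L_i$, the lower
copies of the $L_i$, and the $2$-copies of the $B_j$ with $j\notin I$. The last
have graded rulings by Lemma \ref{lem:double}(iii). Hence $L$ has a graded
ruling.

\subsection{From the link to a knot}

Choose a left cusp on each component of $L$. Using moves (II), bring it to the
top of the diagram and draw it out to the far left. This adds polynomially many
crossings and gives an isotopic front $L'$ that begins with a stack of cusps.
In the band following each of these cusps, insert the $2$-copy of an arc with
at least one zigzag. Choose the zigzags so that the potentials of the cusps
decrease strictly from top to bottom; polynomially many suffice. Call the
result $L''$, and put $K=(L'')^\#$.

A graded ruling of $L'$ gives one of $L''$ by Lemma \ref{lem:double}(iii), and
one of $K$ by Lemma \ref{lem:ladder}. Conversely, in any ruling of $K$ the
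bands leaving the inserted zigzags are closed. The part of the ruling to their
right is then a ruling of $L'$. With Sections 4.2 and 4.3, this proves Theorem
\ref{thm:cover}.

\begin{corollary}\label{cor:np}
Fix $\rho\ge0$. For fronts of knots with rotation number zero, the existence of
a $\rho$-graded normal ruling, of a $\rho$-graded augmentation, and of a linear
at infinity generating family are NP-complete problems. It is NP-hard to
compute $\deg_aP_K$ or $\deg_aF_K$ from a knot diagram.
\end{corollary}

\paragraph{Proof.} A ruling is determined by its set of switches and can be
checked in polynomial time. A graded ruling is $\rho$-graded for every $\rho$,
and $tb$ can be read off from the front. Now combine Theorems \ref{thm:cover}
and \ref{thm:known}. \hfill$\Box$

\section{Lagrangian disks and the homology of the linearized complex}

Let $\mathcal T$ be a family of three-element subsets of $\{1,\dots,n\}$. A
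{\sl coloring} is a map $\kappa\colon\{1,\dots,n\}\to\{1,2\}$ that is not
constant on any $T\in\mathcal T$. Deciding whether there is one is NP-complete
\cite{Lo}.

\begin{theorem}\label{thm:slice}
From $\mathcal T$ one can construct in polynomial time the front of a knot $K$
with $tb(K)=-1$ and $r(K)=0$ such that:

{\rm (i)} if $\mathcal T$ has a coloring, then $K$ is decomposably slice;

{\rm (ii)} if $K$ has a graded augmentation with $H^\e_*(K)$ concentrated in
degree $1$, then $\mathcal T$ has a coloring.
\end{theorem}

By Theorem \ref{thm:fill} this implies

\begin{corollary}\label{cor:slice}
It is NP-hard to decide whether a Legendrian knot bounds a Lagrangian disk. It
is also NP-hard to decide whether it bounds a decomposable disk, and whether it
has an orientable exact Lagrangian filling.
\end{corollary}

\paragraph{Outline of proof.} We use a knot with two distinguished bands.
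Pinching either band gives an unlink, while no ruling makes both bands closed.
This knot represents a choice of color. Tying one copy of it into a band of
another gives a knot that represents a choice of one element of a triple. We
clasp bands that represent incompatible choices. A clasp disappears when one of
its bands is pinched, which gives (i). It creates linearized homology when
neither band is closed, which gives (ii).

\subsection{Two building blocks}

Let $G$ be the knot
\[
l_1l_3l_5\cdot\s_2\cdot\s_4\s_3\s_3\s_4\cdot\s_2\cdot\s_3\s_3\cdot\s_2\s_4
\cdot r_5r_3r_1,
\]
with potentials $2,1,1,0,0,-1$ after the left cusps. The {\sl first site} of
$G$ is the band formed by strands $1$ and $2$ between the first and second
$\s_2$. The {\sl second site} is the band formed by them between the second and
third $\s_2$. The cusp $l_5$ is the {\sl handle}. This front is modelled on the
Legendrian $m(9_{46})$, whose Lagrangian disks were studied in \cite{Cha2,E2}.
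We will not need to identify its knot type.

Deleting $l_5$, $r_5$ and the sixth strand of $G$ leaves a long knot $G^\circ$.
Let $H$ be the knot obtained from $G$ by inserting the $2$-copy of $G^\circ$
into the second site. This is a Legendrian form of the iterated doubling of
Cochran, Harvey and Leidy \cite{CHL}. The knot $H$ has three {\sl ports}. They
are the first site of the outer $G$, and the $2$-copies of the two sites of
$G^\circ$. Each port is the top bundle of $H$ over some interval.

After a pinch in a band, the new cusp can be slid along the band by a
Legendrian isotopy, past any strands that cross it. This also holds when the
band is the $2$-copy of an arc with cusps, since it is then a pair of parallel
strands in a standard neighborhood of the arc. To {\sl cut} a site is to pinch
it at one end and slide the new cusp to the other end. Cutting a site removes
all of its crossings. In particular, cutting the second site of $H$ gives the
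same link as cutting the second site of $G$.

\begin{lemma}\label{lem:cut}
Cutting either site of $G$ gives the standard two-component unlink. Cutting the
first site of $H$ gives the twisted double of $G$, by an isotopy that does not
move the inserted $2$-copy of $G^\circ$.
\end{lemma}

\paragraph{Proof.} Pinch just after the first $\s_2$, and slide the new left
cusp up to the second $\s_2$. Move (I) removes the top left cusp, the first
$\s_2$ and the new right cusp. Now $l_3$ is followed directly by
$\s_4\s_3\s_3\s_4$, which two moves (II) remove. Another move (I) removes
$l_5$, the last $\s_4$ and $r_5$. What remains is
\begin{equation}\label{eq:tw}
l_1l_3\s_2\cdot\s_3\s_3\cdot\s_2r_3r_1,
\end{equation}
with the second site, untouched, as its upper band. For $H$ this is the twisted
double of the closure of $G^\circ$, which is $G$. For $G$ it is the twisted
double of an eye, and two moves (II) turn it into the standard unlink. Finally,
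up to commuting $\s_2$ with $\s_4$, the front $G$ has a left-right symmetry
that exchanges its sites. \hfill$\Box$

\medskip

The next lemma uses the device of Guadagni, Sabloff and Yacavone \cite{GSY} for
lifting saddles to twisted satellites.

\begin{lemma}\label{lem:twist}
If a link is decomposably slice, then so is the link obtained by replacing some
of its components by their twisted doubles.
\end{lemma}

\paragraph{Proof.} Isotopies lift to twisted doubles, and the twisted double
(\ref{eq:tw}) of an eye is a standard unlink. Consider a pinch that splits a
component $J$ into $J_1$ and $J_2$. In the twisted double of $J$, slide the two
extra crossings to the upper strand of the pinch, one to each side of it.
Between them lie four parallel strands. Pinch the middle two and then the outer
two. This produces
\[
\s_1r_2r_1\cdot l_1l_2\s_1 .
\]
By move (II), $\s_1r_2r_1=\s_1\s_1\cdot\s_2r_1r_1$, which is two crossings
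followed by the $2$-copy of a right cusp. The right half is the mirror image.
The two cusps of the original pinch lie on different components, so we have
obtained the twisted doubles of $J_1$ and $J_2$. The number of components has
grown by two, so both pinches are splitting. \hfill$\Box$

\subsection{The knot}

For each $v\in\{1,\dots,n\}$ take a copy $V_v$ of $G$, reflected so that its
sites are at the bottom and its handle is at the top. Place the $V_v$ in
horizontal strips, one above another. Stretch them so that, for $a=1,2$, site
number $a$ of every $V_v$ runs over a common interval $I_a$ of the $x$-axis,
over which the $V_v$ have no cusps or crossings. Here $I_1$ lies to the left of
$I_2$.

For each $T\in\mathcal T$ and $a\in\{1,2\}$ take a copy $H_{T,a}$ of $H$. Place
these below all the $V_v$, over disjoint intervals, with $H_{T,a}$ over a
subinterval of $I_a$. Draw all the handles out to the far left. The handle of
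each $H_{T,a}$ is to pass below the copies of $H$ to its left, so that no
crossings are created.

Match the three elements of $T$ with the three ports of $H_{T,a}$. For each
$v\in T$ insert a {\sl clasp}, as follows. Site $a$ of $V_v$ descends across
all strands of the $V_w$ below it, crosses the corresponding port, crosses it
back, and returns to its strip. Different clasps occupy disjoint intervals.
Note that $V_v$ and $H_{T,a}$ meet only in this clasp.

Call the resulting link $L$. Number its $g$ components by the order of their
handles from top to bottom. Choose the Maslov potential so that the upper
branch of the $k$-th handle has potential
\[
p_k=-30\,(2gk^2+k).
\]
The differences $p_k-p_l$ for $k<l$ are distinct positive multiples of $30$.
Indeed, $2g(l^2-k^2)+(l-k)$ determines both $l-k$ and $l^2-k^2$. Every strand
of the $k$-th component has potential within $4$ of $p_k$.

Put $K=L^\#$. Its size is polynomial, and $r(K)=0$. To find $tb(K)$, recall
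that a crossing is positive if and only if its degree is even. The knot $G$ has
writhe $2$ and three right cusps, so $tb(G)=-1$. The strands of a site are
oppositely oriented, so the crossings of a site with any other strand
contribute zero in total. The $2$-copy of $G^\circ$ also contributes four right
cusps and four positive crossings at its doubled cusps, which cancel. So each
component of $L$ and each eye of the ladder contributes $-1$. The ladder has
one positive crossing fewer than the number of these, and $tb(K)=-1$.

\subsection{From a coloring to a disk}

Let $\kappa$ be a coloring. By Lemma \ref{lem:ladder}, it is enough to show
that $L$ is decomposably slice. For each $(T,a)$ choose $v\in T$ with
$\kappa(v)\ne a$, and call the corresponding port of $H_{T,a}$ {\sl chosen}.

Suppose that the chosen port is the first site of the outer $G$. Cut the second
site. This removes the $2$-copy of $G^\circ$ and the clasps at the other two
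ports.

Suppose instead that the chosen port lies in the $2$-copy of $G^\circ$. Cut the
first site of the outer $G$, which removes its clasp. By Lemma \ref{lem:cut},
$H_{T,a}$ becomes the twisted double of a copy of $G$ whose two sites carry the
remaining two clasps. By Lemma \ref{lem:twist}, it suffices to continue with
this copy of $G$ in place of its twisted double. Cut the site of it that is not
chosen.

In both cases $H_{T,a}$ has been replaced by a copy of $G$ with one site cut,
and only the clasp at the chosen port remains. Now for each $v$ cut the site of
$V_v$ whose number is not $\kappa(v)$. By the choice of ports, this removes all
remaining clasps. All the pinches used are splitting, by Lemma \ref{lem:cut}.

The remnants of the $H_{T,a}$ are now split from everything else, and they are
standard unlinks. The lowest $V_v$ can be straightened back into its strip. Any
other strand that meets it crosses the whole strip, so moves (II) and (III)
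slide it off to the left. It is then a split standard unlink. Repeating this
from the bottom up proves Theorem \ref{thm:slice}(i).

\subsection{Sites and ports in a ruling}

Fix a normal ruling of $K$. By Lemmas \ref{lem:cross} and \ref{lem:double}(i),
whether a site or port is closed does not depend on where along it we look.

\begin{lemma}\label{lem:sites}
Each $V_v$ has a site that is not closed, and each $H_{T,a}$ has a port that is
not closed.
\end{lemma}

\paragraph{Proof.} Consider a copy of $G$, or the $2$-copy of $G^\circ$. Let
$1,\dots,5$ denote its first five strands in the first case, and its five bands
in the second. (For $V_v$, count from the bottom.) We claim that if both sites
are closed, then $3$ is closed just before the last factor $\s_3\s_3$. By Lemma
\ref{lem:cross} we may ignore the crossings made by the clasps.

The bundles $\{1,2\}$ and $\{3,4\}$ are closed when they leave their cusps. So
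$\{1,2,3,4\}$ is closed after the first $\s_2$. As the first site is closed,
$\{3,4\}$ is closed there. In the word $\s_4\s_3\s_3\s_4$, the bundle $\{3,4\}$
is crossed by $5$ and crossed back, so it remains closed. Thus $\{1,2,3,4\}$ is
closed before the second $\s_2$, and hence after it. As the second site is
closed, $\{3,4\}$ is closed again. Next $3$ crosses $4$, so no pair joins them.
Hence $3$ is closed, as claimed.

A single strand cannot be closed, so no copy of $G$ has both sites closed. This
settles $V_v$. Suppose that all ports of $H_{T,a}$ are closed. By the claim,
some band of the $2$-copy of $G^\circ$ is closed. By Lemma \ref{lem:double}(i),
the second site of the outer $G$ is closed. Its first site is a port, so this
is a contradiction. \hfill$\Box$

\subsection{The homology created by a clasp}

Let $\e$ be a graded augmentation of $K$. Consider a clasp between the $k$-th
and $l$-th components of $L$, with $k<l$. Let $Q$ be its site and $P$ its port,
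both taken just before $Q$ descends across $P$. Put $N=p_k-p_l\ge30$.

\begin{proposition}\label{prop:clasp}
The sum of the groups $H^\e_j(K)$ with $|j-N|\le8$ has dimension
$\dim H(Q)\cdot\dim H(P)$.
\end{proposition}

\paragraph{Proof.} For $i\in Q$ and $j\in P$, let $c_{ij}$ be the crossing at
which $i$ descends across $j$. Its degree is within $8$ of $N$. The crossings
at which $Q$ returns have degree within $8$ of $-N$. Any other generator has
degree within $8$ of $0$ or of a different number $p_{k'}-p_{l'}$. So the
$c_{ij}$ are the only generators with degree within $9$ of $N$. They therefore
span a direct summand of the linearized complex, which computes the groups in
question.

Let $D^0$ be the matrix just before these crossings. By (\ref{eq:cross}),
\[
dc_{ij}=D^0_{ij}+\sum_{j'\in P,\ j'<j}c_{ij'}D_{j'j}
+\sum_{i'\in Q,\ i'>i}D_{ii'}c_{i'j},
\]
where each entry of $D$ is taken at the crossing that multiplies it. All the
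$c_{ij}$ have nonzero degree, so $\e(c_{ij})=0$. Hence $\e$ takes the same
values on these entries as on those of $E=\e(D^0)$. Also $\lin(D^0_{ij})=0$,
since no generator to the left of the clasp has degree within $9$ of $N$.
Therefore
\[
d^\e c_{ij}=\sum_{j'<j}E_{j'j}\,c_{ij'}+\sum_{i'>i}E_{ii'}\,c_{i'j}.
\]
This is the tensor product of the complex of $Q$ with the dual of the complex
of $P$. The K\"unneth formula finishes the proof. \hfill$\Box$

\paragraph{Proof of Theorem \ref{thm:slice}(ii).} Suppose that $H^\e_*(K)$ is
concentrated in degree $1$, and take the ruling of $\e$ given by Theorem
\ref{thm:FR}. By Proposition \ref{prop:clasp} and Lemma \ref{lem:acyclic}, at
every clasp the site or the port is closed.

Using Lemma \ref{lem:sites}, let $\kappa(v)$ be the number of a site of $V_v$
that is not closed. Given $T$ and $a$, some port of $H_{T,a}$ is not closed. If
it corresponds to $v\in T$, then site $a$ of $V_v$ is closed, so
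$\kappa(v)\ne a$. This holds for both values of $a$, so $\kappa$ is not
constant on $T$. Thus $\kappa$ is a coloring. \hfill$\Box$

\section{Stein fillability is NP-hard}

Let $Y(K)$ be the contact manifold obtained by contact $(+1)$-surgery on a
Legendrian knot $K$ in the standard $3$-sphere. We need the following part of
the results of \cite{CET}.

\begin{theorem}[Conway, Etnyre, Tosun]\label{thm:CET}
If $K$ bounds a decomposable Lagrangian disk, then $Y(K)$ is Stein fillable. If
$Y(K)$ has an exact symplectic filling, then $K$ bounds a Lagrangian disk in
the standard $4$-ball.
\end{theorem}

\begin{theorem}\label{thm:stein}
It is NP-hard to decide whether a closed contact $3$-manifold, given by a
contact surgery diagram, is Stein fillable. The same holds for exact
fillability. Both statements remain true for diagrams consisting of a single
knot with $tb=-1$, rotation number $0$ and coefficient $+1$.
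\end{theorem}

\paragraph{Proof.} Let $K$ be the knot that Theorem \ref{thm:slice} assigns to
$\mathcal T$. If $\mathcal T$ has a coloring, then $K$ bounds a decomposable
disk by Theorem \ref{thm:fill}(i). So $Y(K)$ is Stein fillable, and hence
exactly fillable. If $Y(K)$ is exactly fillable, then $K$ bounds a Lagrangian
disk. Theorems \ref{thm:fill}(ii) and \ref{thm:slice}(ii) then give a coloring
of $\mathcal T$. \hfill$\Box$

\end{document}
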